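\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\tilde h}
\newcommand{\DD}{\tilde D}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Barriers and Cantori in Generalized Standard Maps without Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By Aubry-Mather theory, a twist map has an invariant circle or a cantorus for each irrational rotation number. Fox and Meiss gave numerical evidence for the conjecture that circles also break into cantori when the twist condition fails.

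We prove a corrected form of this conjecture. For every smooth generalized standard map with a proper frequency map, and every irrational $\omega$ interior to its rotation interval, there is either a complete barrier to transport (an invariant circloid) with rotation number $\omega$, or a uniformly hyperbolic cantorus with rotation number $\omega$ and exactly one orbit of gaps. No twist, symmetry, genericity or restriction on the size of the force is needed, and the same result holds for every smooth area-preserving map between two invariant circles. We also show that cantori exist for all such $\omega$ when the force exceeds an explicit bound, and that the restriction to the rotation interval is necessary.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Rotational invariant circles confine the orbits of an area-preserving map, and their remnants impede transport after they break. Much of what is known about this transition comes from the generalized standard maps of the cylinder $M=\bS\times\bR$, $\bS=\bR/\bZ$,
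\begin{equation}\label{eq:StdMap}
 x'=x+\Omega(y') \bmod 1,\qquad y'=y+\eps g(x).
\end{equation}
We take the force $g$ and the frequency map $\Omega$ to be $C^\infty$, with $g$ of period one and mean zero. We also suppose that $\Omega$ is \emph{proper}: $|\Omega(y)|\to\infty$ as $|y|\to\infty$. This includes the three cases studied by Fox and Meiss \cite{FM},
\[
 \Omega_1(y)=y,\qquad \Omega_2(y)=y^2-\delta,\qquad \Omega_3(y)=-y+\tfrac1{2\pi}(\cos 2\pi y-1).
\]

When $D\Omega\neq0$, each irrational number is the rotation number of an invariant circle or of a cantorus \cite{Mat82,AL}. Conjecture~1 of \cite{FM} asserts that a destroyed circle of \eqref{eq:StdMap} becomes a cantorus even without twist. The evidence given there is that computed conjugacies of near-critical circles develop incipient jumps along a single orbit. The problem is also the first of the open questions in the survey \cite{Mei15}.

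To state our result, let $f$ be any $C^\infty$ area-preserving diffeomorphism of $M$ that is isotopic to the identity and has zero net flux. Fix a lift $F$ to $\bR^2$, let $T(x,y)=(x+1,y)$, and let $d=x'-x$ be the displacement under $F$. The rotation number of an invariant probability measure $\mu$ is $\int d\,d\mu$.

A \emph{one-hole cantorus} with irrational rotation number $\omega$ is given by a solution $k:\bR\to\bR^2$ of
\begin{equation}\label{eq:conjugacy}
 F(k(\theta))=k(\theta+\omega),\qquad k(\theta+1)=k(\theta)+(1,0),
\end{equation}
that is right continuous, has left limits, and is discontinuous exactly on $\bZ+\omega\bZ$. We also require that $k$ induce an embedding in $M$ of the Cantor set obtained by cutting $\bS$ open along this orbit. On the image, $f$ is conjugate to Denjoy's minimal set with one orbit of gaps.

The barriers of a nontwist map need not be graphs, and those of a smooth area-preserving map need not even be curves \cite{Han82}. The appropriate notion is that of a \emph{circloid}: a compact connected set that separates $M$ into exactly two parts, one containing each end, and that is minimal with this property. Every rotational circle is a circloid. No orbit crosses an invariant circloid, and all orbits on it have the same rotation number, see App.~\ref{app:Circloids}.

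A \emph{zone} $Z$ is $M$ itself, or the open annulus above or below an invariant circloid, or that between two disjoint ones. Its \emph{rotation interval} $I(Z)$ is the set of rotation numbers of invariant measures with compact support in $\overline Z$. At each end of $M$ that is an end of $Z$ we assume:
\begin{itemize}
\item[(E)] $|d|\to\infty$ at the end, and $f$ has fixed points arbitrarily close to it.
\end{itemize}
This is vacuous for bounded zones. It holds for \eqref{eq:StdMap}, since $(x,y)$ is fixed whenever $g(x)=0$ and $\Omega(y)\in\bZ$.

\begin{thm}\label{thm:Main}
Let $\omega$ be an irrational number in the interior of $I(Z)$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] An invariant circloid with rotation number $\omega$ lies in $Z$ or bounds it.
\item[(b)] $Z$ contains a uniformly hyperbolic one-hole cantorus with rotation number $\omega$. Its gaps $\Delta_t=k(t\omega)-k(t\omega^-)$ decay exponentially in $|t|$, and $k$ is a pure jump function:
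\begin{equation}\label{eq:jumps}
 k(\theta')-k(\theta)=\sum_{\theta<t\omega+m\le\theta'}\Delta_t \qquad (\theta<\theta').
\end{equation}
\end{itemize}
\end{thm}

\noindent
The closest earlier results are of two kinds. The first realizes rotation numbers by compact invariant sets. For area-preserving maps of a closed annulus this was done by Handel \cite{Han90}, apart from a discrete set of values, and for all values by Le Calvez \cite{LC04} and by Conejeros and Tal \cite{CT}. Pir\'an \cite{Pir} has recently located such sets in the chaotic sea of a bounded region of instability. These theorems assert that all orbits in the set have rotation number $\omega$. They do not give a Cantor set or a solution of \eqref{eq:conjugacy}.

The second kind produces horseshoes in regions of instability \cite{LT,PT}, and rotational horseshoes are known to contain Denjoy sets \cite{HH,Boy}. The difficulty is to control which rotation numbers they carry. Addas-Zanata and Tal \cite[Thm.~2]{AT} obtain saddles with rotational homoclinic loops for the rationals in an open and dense subset of the rotation interval of a compact region of instability. This does not decide any prescribed frequency, such as the golden mean. Theorem~\ref{thm:Main} has no exceptional interior frequencies, applies on the whole cylinder, and gives a cantorus for $f$ itself rather than for an iterate or a finite cover.

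\begin{cor}\label{cor:Std}
Consider \eqref{eq:StdMap} with any force $g$ and any $\eps$.
\begin{itemize}
\item[(i)] If $\Omega$ has opposite limits at $\pm\infty$, as do $\Omega_1$ and $\Omega_3$, then every irrational is the rotation number of an invariant circloid or of a hyperbolic one-hole cantorus.
\item[(ii)] If $\Omega\to+\infty$ at both ends, as does $\Omega_2$, then there is a finite $\omega_*(\eps)$ such that this holds for every irrational $\omega>\omega_*$, while no bounded orbit has rotation number less than $\omega_*$.
\item[(iii)] Suppose that $\Omega$ varies by at least $3$ on every closed interval of length $\ell_0$, and that $\eps\max g\ge4\ell_0$. Then the cantorus exists for every $\omega$ in (i) or (ii).
\end{itemize}
\end{cor}

\noindent
Thus at most one irrational is left undecided for each map. In (iii) one may take $\ell_0=2\sqrt3$ for $\Omega_2$ and $\ell_0=3$ for $\Omega_3$. This supplies the cantori near $\eps=\infty$ asked for in the conclusion of \cite{FM}. Unlike continuation from the anti-integrable limit \cite{MM}, it needs no nondegeneracy of the zeros of $g$.

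The threshold $\omega_*$ cannot be dispensed with. Circles of the standard nontwist map are observed to collide and disappear \cite{dGM}, and the following bound shows that they can leave no remnant.

\begin{prop}\label{prop:Loss}
For $\Omega=\Omega_2$ and $g(x)=\frac1{2\pi}\sin2\pi x$,
\[
 \omega_*(\eps)\ \ge\ -\delta+\frac{\eps^2\,(1-|\cos2\pi\delta|)}{32\pi^2+2\pi\eps^2}.
\]
\end{prop}

\noindent
If $2\delta\notin\bZ$, a Diophantine $\omega$ slightly larger than $-\delta$ therefore has invariant circles for small $\eps$, by KAM theory, but no bounded orbit for large $\eps$.

The proof of Theorem~\ref{thm:Main} has three steps. In \S\ref{sec:Transport} we show that transport across a zone creates measures of positive entropy with prescribed rotation number. In \S\ref{sec:Barriers} we find a suitable zone when (a) fails. In \S\ref{sec:Conjugacy} we use the resulting measure to solve \eqref{eq:conjugacy}. Corollary~\ref{cor:Std} and Prop.~\ref{prop:Loss} are proved in \S\ref{sec:Standard}, and the results quoted from the literature are stated in the appendices.

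\section{Transport and Entropy}\label{sec:Transport}

This section is purely topological. Let $h$ be a homeomorphism of $M$ isotopic to the identity, with lift $H$ and displacement $d_H$. We say that $z$ is \emph{recurrent with rotation number} $r$ if a lift satisfies $T^{-m_j}H^{n_j}\tilde z\to\tilde z$ for some integers with $n_j\to\infty$ and $m_j/n_j\to r$. This notion does not depend on the coordinates, and is unchanged on restriction to an invariant rotational open annulus containing $z$. Almost every point of a compactly supported ergodic measure is recurrent with the rotation number of that measure.

\begin{prop}\label{prop:Transport}
Let $R=\bS\times(b_-,b_+)$, where $-\infty\le b_-<b_+\le\infty$. Suppose that
\begin{itemize}
\item[(H1)] every horizontal circle outside $R$ is invariant, and every rotational simple closed curve meets its image;
\item[(H2)] for some $\ell_-<\ell_+$ in $(b_-,b_+)$ we have $d_H\ge2$ when $y\ge\ell_+$ and $|d_H|\ge2$ when $y\le\ell_-$, and $h$ has fixed points arbitrarily close to both ends of $M$;
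\item[(H3)] some point is recurrent with negative rotation number;
\item[(H4)] any neighborhoods of the two ends of $R$ are joined by forward orbits in both directions.
\end{itemize}
Then each $\alpha\in(0,1)$ is the rotation number of a compactly supported ergodic measure with positive entropy.
\end{prop}

\subsection{Entrances and Exits}

Choose a foliation transverse to $H$, see App.~\ref{app:Foliations}. Its singular set $S$ misses $\{y\ge\ell_+\}$ and $\{y\le\ell_-\}$, since $d_H=0$ on $S$. Let $D$ be the component of $M\setminus S$ that contains $\{y\ge\ell_+\}$, let $\DD$ be its universal cover, and let $\hh$ be the lift determined by the isotopy. We identify one lift of $\{y\ge\ell_+\}$ with the half-plane $\bR\times[\ell_+,\infty)$, and denote by $\tau$ the deck transformation that acts on it as $T$.

Fix $\ell\in[\ell_+,b_+)$ so that $h^{\pm1}$ map $\{y\ge\ell\}$ into $\{y\ge\ell_+\}$. Then $\hh^{\pm1}=H^{\pm1}$ on the half-plane $y\ge\ell$. Indeed this is true for large $y$, where the isotopy moves points within $\{y\ge\ell_+\}$, and it extends by connectedness.

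The trajectory of a high fixed point gives a transverse loop with positive winding number in the annulus $\DD/\tau$. This annulus therefore contains a simple transverse loop with winding number one. Its lift is a transverse line $\Gamma$, which we parameterize so that the leaves $\phi_s$ through $\Gamma(s)$ obey $\tau\phi_s=\phi_{s+1}$. We call the open connected set $B=\bigcup_s\phi_s$ the \emph{band} of the upper end.

\begin{lem}\label{lem:Band}
\begin{itemize}
\item[(i)] $\DD\setminus B$ is a locally finite union of disjoint closed half-planes, each bounded by one leaf. None is invariant under a nonzero power of $\tau$.
\item[(ii)] A point with $y\ge\ell$ whose whole orbit lies on a horizontal line belongs to $B$.
\item[(iii)] Every leaf of $B$ reaches arbitrarily large values of $y$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The band lies on one side of each leaf in $\partial B$, and the opposite closed sides are pairwise disjoint. A leaf that separates two leaves of $B$ meets $\Gamma$, so $B$ meets each flow box in an interval of plaques. Hence a flow box meets at most two of these half-planes. It also follows that their union with $B$ is open and closed, so it is $\DD$. If a half-plane were invariant under $\tau^j$, $j\ne0$, its boundary would project to a rotational closed leaf. Such a leaf is disjoint from its image, contrary to (H1).

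(ii) Each of the half-planes is forward or backward invariant. If one contained the point, then by (H2) it would contain an unbounded subset of the horizontal line. Infinitely many of its translates would meet a unit segment, contradicting (i).

(iii) If $z\in B$, then $\phi_s$ separates $\tau^{-n}z$ from $\tau^nz$ for large $n$. Thus $\phi_s$ meets each horizontal line that contains a point of $B$. By (ii) these include the lines through lifts of high fixed points.
\end{proof}

By (H2), the lower end has a band with the corresponding properties. We next find two half-planes through which orbits enter and leave $B$.

\begin{lem}\label{lem:Doors}
There are $\ell'\in[\ell,b_+)$ and components $E^u,E^s$ of $\DD\setminus B$, disjoint from the half-plane $y\ge\ell'$, such that
\[
 E^u\subset\hh(E^u),\qquad \hh(E^s)\subset E^s .
\]
Moreover, the forward orbit of some $e^u\in E^u$ and the backward orbit of some $e^s\in E^s$ reach $y\ge\ell'$.
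\end{lem}

\begin{proof}
Let $U$ be the closed left side of $\Gamma$, which contains all points of large height. Modulo $\tau$ it is the union of a compact set and a neighborhood of the upper end, so its projection to $M$ is bounded below. Leaves cross $\Gamma$ from left to right, so it is the backward half of each $\phi_s$ that becomes arbitrarily high.

By (H3) there is a simple transverse loop $\Gamma_-$ in $M$ with winding number $-1$. Leaves can cross it only upwards. The projection of $\phi_s$ is above $\Gamma_-$ at arbitrarily early times, and hence at all times. Thus $B\cup U$, which is a union of leaves, projects into $\{y>y_0\}$ for some $y_0$.

The lower end of $R$ has a neighborhood $N_-$ such that every leaf meeting $N_-$ reaches below $y_0$. This is trivial if $b_-=-\infty$. Otherwise, by Lem.~\ref{lem:Band} for the lower end, the projection of the lower band is an open set that contains the circle $y=b_-$ and consists of leaves that are unbounded below. In either case, no point of $B\cup U$ projects into $N_-$.

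On the other hand, $B\cup U$ contains a half-plane $y\ge\ell'$ with $\ell'<b_+$. This is clear if $b_+=\infty$. Otherwise it follows from Lem.~\ref{lem:Band}(ii), since $B$ is open and $\tau$-invariant.

By (H4) there is an orbit segment from $N_-$ to $\{y\ge\ell'\}$. Lift it so that it ends in our half-plane. It then starts at a point $e^u$ of a component $E^u$ of $\DD\setminus B$ that is disjoint from $U$. Since the orbit leaves $E^u$, this set is the right side of its boundary leaf, and so is backward invariant. An orbit in the other direction gives $E^s$, which is the left side of its boundary leaf.
\end{proof}

The sets $E^u_j=\tau^jE^u$ and $E^s_j=\tau^jE^s$ are pairwise disjoint. By local finiteness, proper rays in $E^u$ and $E^s$ project to disjoint proper rays that tend to the lower end of $\DD/\tau$. By the Schoenflies theorem we can extend the coordinates from the half-plane $y\ge\ell_+$ to all of $\DD\cong\bR^2$ so that $\tau=T$ and, after renumbering,
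\begin{equation}\label{eq:roots}
 E^s_j\supset\{j\}\times(-\infty,y_1],\qquad E^u_j\supset\{j+\tfrac12\}\times(-\infty,y_1]
\end{equation}
for some $y_1$.

\subsection{Dragging by the Upper End}

The orbits of Lem.~\ref{lem:Doors} may spend very little of their time near the upper end, so their own speed tells us nothing. The next lemma uses instead the highest point of the image of $E^u$. Although this point does not follow an orbit, it must keep advancing. This estimate is the reason that there are no exceptional rotation numbers.

\begin{lem}\label{lem:Drag}
There is a constant $c$ such that, for arbitrarily large $n$, the set $\hh^n(E^u_0)$ meets $E^s_m$ for all $1\le m\le n-c$.
\end{lem}

\begin{proof}
We use twice the fact that two proper paths from $y=-\infty$ to $y=+\infty$ must meet if their left-to-right order near the top is opposite to that near the bottom.

Choose a path $\lambda:[-1,0]\to E^u_0$ from $\hh^{-1}e^u$ to $e^u$, and extend it by $\lambda(t+1)=\hh\lambda(t)$. For $t\ge0$ put $A_t=E^u_0\cup\lambda[0,t]$. Then
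\[
 A_{t+1}\subset\hh(A_t),\qquad A_t\subset\hh^{\lceil t\rceil}(E^u_0),
\]
so the translates of $A_t$ are pairwise disjoint. The maximal height $\eta(t)$ on $\lambda[0,t]$ is continuous and nondecreasing. It starts below $\ell'$ and eventually reaches $\ell'$. When $\eta(t)\ge\ell'$, let $P_t$ be a highest point of $\lambda[0,t]$, and let $v_t$ be the vertical ray going up from it. Since $P_t$ is a highest point of $A_t$, the translates of $A_t\cup v_t$ are also pairwise disjoint.

We claim that $x(P_{t+1})\ge x(P_t)+1$. Consider the path-connected sets
\[
 W_1=A_{t+1}\cup\hh(v_t),\qquad W_2=\tau(A_{t+1}\cup v_{t+1}).
\]
We have $A_{t+1}\cap W_2=\emptyset$ and $\hh(v_t)\cap\tau A_{t+1}\subset\hh(v_t\cap\tau A_t)=\emptyset$. By (H2), $\hh(v_t)$ lies in $\{x\ge x(P_t)+2\}$. If the claim failed, $\tau v_{t+1}$ would lie strictly to the left of this region. Then $W_1$ and $W_2$ would be disjoint, with $W_1$ on the right near the top. But $W_1$ is on the left near the bottom, by \eqref{eq:roots}. This contradiction proves the claim. Hence, for some $c_1$,
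\[
 x(P_t)\ge t-c_1\quad\text{whenever }\eta(t)\ge\ell'.
\]
The same construction for $E^s_0$ and $\hh^{-1}$ gives sets $A'_t\subset\hh^{-\lceil t\rceil}(E^s_0)$, heights $\eta'(t)$, points $P'_t$ and rays $v'_t$. Enlarging $c_1$, we have $x(P'_t)\le-t+c_1$ whenever $\eta'(t)\ge\ell'$.

By the intermediate value theorem there are $t,t'$, with $\max(t,t')$ arbitrarily large, such that $\eta(t)=\eta'(t')\ge\ell'$. Let $1\le m<t+t'-2c_1$. The set $A_t\cup v_t$ starts to the left of $\tau^m(A'_{t'}\cup v'_{t'})$ and ends to its right, so the two meet. The vertical rays are disjoint and begin at the common maximal height. Therefore $A_t$ meets $\tau^mA'_{t'}$, and we may take $n=\lceil t\rceil+\lceil t'\rceil$.
\end{proof}

\subsection{A Rotational Horseshoe}

We now turn these intersections into symbolic dynamics. The argument adapts the horseshoe of Le Calvez and Tal \cite[\S3]{LT}; see also \cite{PPS}.

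\begin{proof}[Proof of Prop.~\ref{prop:Transport}]
Take $n$ from Lem.~\ref{lem:Drag} so large that $L=\lfloor n-c\rfloor$ satisfies $2<n\alpha<L-2$, and set $\Phi=\hh^n$. A \emph{bridge over} $j$ is a simple arc from $E^s_j$ to $E^s_{j+1}$ that meets these sets only at its endpoints and misses every $E^u_i$. Bridges exist, because the complement of $\bigcup_i E^u_i$ is open and connected.

Let $m\in\{2,L-2\}$. The disjoint sets $\Phi(E^u_0)$ and $\Phi(E^u_{-1})$ each meet both $E^s_m$ and $E^s_{m+1}$. They therefore contain arcs $a$ and $a'$ that cross the strip between these two half-planes. Let $K_m$ be the compact rectangle cut from the strip by $a$ and $a'$.

We claim that the image of any bridge $\sigma$ over $0$ contains a bridge over $m$ that lies in $K_m$. Extend $\sigma$ to a proper line $\Theta$ by rays in $E^s_0$ and $E^s_1$ that end along the vertical rays \eqref{eq:roots}. Then $\Theta$ separates $E^u_0$ from $E^u_{-1}$, so $\Phi(\Theta)$ separates $a$ from $a'$. It thus contains an arc that crosses $K_m$ from $E^s_m$ to $E^s_{m+1}$. The images of the two rays lie in $E^s_0\cup E^s_1$, so the endpoints of this arc, and hence the whole arc, belong to $\Phi(\sigma)$. Finally, the arc misses each $\Phi(E^u_i)\supset E^u_i$. This proves the claim.

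Let $K=\tau^{-2}K_2\cup\tau^{-(L-2)}K_{L-2}$. For any sequence $m_i\in\{2,L-2\}$, the claim gives nested arcs, and a point $z$ in their intersection satisfies
\begin{equation}\label{eq:itinerary}
 \Phi^i(z)\in\tau^{m_0+\dots+m_{i-1}}K,\qquad i\ge0 .
\end{equation}
The projection $\DD\to M$ lifts to a map into $\bR^2$ that carries $\tau$ to $T$ and $\hh$ to $H$. Let $w$ be the width of the image of $K$. By \eqref{eq:itinerary}, the displacement under $H^{ni}$ of the projection of $z$ is within $w$ of $m_0+\dots+m_{i-1}$.

Choose $r$ with $r(L-4)>2w$, and use only sequences that are constant on consecutive blocks of length $r$. The corresponding points project to a compact set $Y\subset M$ with $h^{nr}(Y)\subset Y$. The displacement under $H^{nr}$ determines the first block, so $h^{nr}|_Y$ factors continuously onto the full one-sided shift on two symbols. Take the Bernoulli measure whose mean symbol is $n\alpha$, and lift it to an ergodic measure on $Y$. The lift has positive entropy and mean displacement $nr\alpha$. Its average over the iterates of $h$ is the required measure.
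\end{proof}

\section{Detecting Barriers}\label{sec:Barriers}

In this section $f$, $Z$ and $\omega$ are as in Theorem~\ref{thm:Main}, and we suppose that (a) fails. Call a circloid or a recurrent point \emph{fast} if its rotation number exceeds $\omega$, and \emph{slow} if it is less than $\omega$. Every invariant circloid in or bounding $Z$ is fast or slow. An end of a zone $Z'\subset Z$ is called fast if it is bounded by a fast circloid, or if it is an end of $M$ at which $d\to+\infty$. Otherwise it is slow.

Using prime ends, identify $Z'$ with $\bS\times(b_-,b_+)$. At an end of $M$ we keep the original coordinates. At an end bounded by a circloid $C$ we take $b_\pm$ finite, and $f$ extends to the boundary circle with the rotation number of $C$ (App.~\ref{app:Circloids}). A \emph{collar} is a neighborhood of an end of $Z'$ that is bounded by a horizontal circle. For all large $n$, the displacement $d_n$ of $F^n$ in these coordinates obeys
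\begin{equation}\label{eq:collar}
\begin{aligned}
 d_n&>n\omega+3 &&\text{on some collar of a fast end},\\
 d_n&<n\omega-3 &&\text{on some collar of a slow end}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:Collar}
A fast end of $Z'$ has a collar $N$ with the following property. If an invariant circloid $C\subset Z'$ meets $N$, then $C$ is fast, and no slow recurrent point lies between $C$ and the end. The same holds with fast and slow exchanged.
\end{lem}

\begin{proof}
Suppose that it is the upper end. Take $n$ and $N$ from \eqref{eq:collar}, and an integer $m\in(n\omega,n\omega+3)$. The vertical segment going up from a highest point of $C$ joins the two ends of the annulus between $C$ and the upper end. Let $v$ be a lift of it. Then $F^n(v)$ is disjoint from $T^mv$ and lies to its right. In the cover of this annulus, $F^{nj}$ therefore maps the right side of $v$ into the right side of $T^{mj}v$ for all $j\ge1$. Thus its recurrent points have rotation numbers at least $m/n>\omega$. Since $v$ lands on $C$, it defines a prime end, and the same bound holds for the prime end rotation number of $C$.
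\end{proof}

\begin{lem}\label{lem:Limit}
Let $C_1,C_2,\dots$ be disjoint invariant circloids in $Z'$, each below its predecessor, that all miss a collar of the lower end. Then there is an invariant circloid $C_\infty\subset Z'$ below all of them, and every collar of the lower end of the zone above $C_\infty$ meets some $C_i$.
\end{lem}

\begin{proof}
Let $W$ be the union of the upper sides of the $C_i$, and let $C_\infty$ be the circloid generated by $W$ (App.~\ref{app:Circloids}). It is invariant and lies in $Z'$, and its upper side contains $W$ and hence each $C_i$. Since $\partial C_\infty\subset\partial W$, a collar above $C_\infty$ meets the upper side of some $C_i$. It also meets the lower side of $C_i$, which contains $C_\infty$. Being connected, it meets $C_i$.
\end{proof}

After reflecting $x$ if necessary, we may suppose that the upper end of $Z$ is fast. Since $\omega$ is interior to $I(Z)$, there is a compactly supported ergodic measure on $\overline Z$ with rotation number less than $\omega$. Fix a typical point $z_-$ of it, recurrent under every iterate of $f$. Either $z_-\in Z$, or it lies on the lower boundary of $Z$, which is then slow.

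\begin{lem}\label{lem:Gap}
There is a zone $R\subset Z$ that contains no invariant circloid, has a fast upper end, and either has a slow lower end or contains $z_-$.
\end{lem}

\begin{proof}
Order disjoint circloids by the relation ``below.'' For a finite measure of full support, the measure of the lower side is a strictly increasing function. Hence, to apply Zorn's lemma, it suffices to bound monotone sequences.

Let $\cG$ be the set of fast invariant circloids in $Z$ that lie above $z_-$. By Lem.~\ref{lem:Collar} they all miss a collar of the lower end of $Z$, whether that end is fast or slow. A decreasing sequence in $\cG$ thus has a limit $C_\infty$ as in Lem.~\ref{lem:Limit}. Apply Lem.~\ref{lem:Collar} to the zone above $C_\infty$. If $C_\infty$ were slow, some $C_i$ would be slow. So $C_\infty$ is fast, and for some $i$ the point $z_-$ is neither on $C_\infty$ nor between $C_\infty$ and $C_i$. Hence $C_\infty\in\cG$. It follows that $\cG$ is empty or has a minimal element. Let $Z_1$ be $Z$ in the first case, and the part of $Z$ below this element in the second.

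The upper end of $Z_1$ is fast, and $Z_1$ contains no member of $\cG$. By Lem.~\ref{lem:Collar}, all invariant circloids in $Z_1$ miss a collar of its upper end. If there are any, Lem.~\ref{lem:Limit} with the ends exchanged gives a maximal one, and we let $R$ be the part of $Z_1$ above it. If there are none, let $R=Z_1$. When the lower end of $R$ is fast, $z_-$ can lie neither on nor below a circloid bounding that end, so $z_-\in R$.
\end{proof}

\begin{prop}\label{prop:Entropy}
If (a) fails, there is an ergodic measure $\mu$ with bounded support, positive entropy and rotation number $\omega$, such that $\mu(Z)=1$.
\end{prop}

\begin{proof}
Let $R$ be given by Lem.~\ref{lem:Gap}. For large $n$ put $p=\lfloor n\omega\rfloor$, $\alpha=n\omega-p\in(0,1)$, $h=f^n$ and $H=T^{-p}F^n$, written in the coordinates of $R$. If $b_+$ is finite, extend $H$ to $y\ge b_+$, preserving each horizontal line, by interpolating linearly between the boundary map and $T^2$, with $H=T^2$ for $y\ge b_++1$. If $b_-$ is finite do the same there, using $T^2$ for a fast end and $T^{-2}$ for a slow one.

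Hypothesis (H2) follows from \eqref{eq:collar} and (E). For (H3), use $z_-$ or a fixed point near a slow lower end. For (H1), note that a rotational curve in $R$ meets its image because the flux is zero. Any other curve has the same maximal height, or the same minimal height, as its image, which is impossible for disjoint rotational curves.

Hypothesis (H4) follows from Birkhoff's classical argument. Suppose that no forward orbit leads from an open collar $N_-$ of the lower end to an open collar $N_+$ of the upper end. In the original cylinder, let $V$ be the union of $\bigcup_{j\ge0}f^j(N_-)$ with everything below $R$. First suppose that the orbits in question are those of $f$. Then $V$ is open and connected, it misses $N_+$, and $f(V)\subset V$. Zero flux implies that $V\setminus f(V)$ has zero area, so $\overline V$ is invariant. The circloid generated by $V$ is then invariant and lies in $R$, a contradiction. The same holds for $f^{-1}$. Thus (H4) holds for $f$. It then holds for $f^n$, because a point close enough to an end stays in a given collar for $n$ steps.

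Proposition~\ref{prop:Transport} now gives an ergodic measure for $h$ with rotation number $\alpha$. The added regions are invariant, and on each of them $|d_H|\ge2$ with constant sign, so $R$ has full measure. Regarded as a measure on the original cylinder it has bounded support. Its rotation number is unchanged, since it is that of a typical recurrent point. The average over the first $n$ iterates of $f$ is the required $\mu$.
\end{proof}

\section{Constructing the Conjugacy for a Cantorus}\label{sec:Conjugacy}

By Ruelle's inequality, the measure of Prop.~\ref{prop:Entropy} has a positive Lyapunov exponent. Theorem~\ref{thm:Main} is therefore a consequence of the following statement.

\begin{prop}\label{prop:Cantorus}
Let $\mu$ be an ergodic measure with bounded support, $\mu(Z)=1$, a positive Lyapunov exponent, and irrational rotation number $\omega$. Then (b) holds.
\end{prop}

\subsection{Saddles on Both Sides of $\omega$}

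\begin{lem}\label{lem:Saddles}
There are homoclinically related periodic saddles $P,Q\in Z$ whose rotation numbers are respectively less and greater than $\omega$.
\end{lem}

\begin{proof}
Let $Y\subset Z$ be a small set of positive measure to which Katok's closing lemma applies (App.~\ref{app:Hyperbolic}), and let $\tilde Y$ be a lift. For $z\in Y$ let $n(z)$ be the first return time, and define the integer $m(z)$ by $F^{n(z)}\tilde z\in T^{m(z)}\tilde Y$. The sum of the displacements up to the return differs from $m(z)$ by a bounded coboundary of the return map. Kac's formula gives $\int_Yn\,d\mu=1$ and $\int_Ym\,d\mu=\omega$, and so
\[
 \int_Y(m-\omega n)\,d\mu=0 .
\]
The integrand never vanishes, because $\omega$ is irrational. It therefore takes both signs. Closing one return of each sign gives $P$ and $Q$.
\end{proof}

\subsection{Types of Loops}

Let $\gamma=(n,m)\in\bZ^2$ act on the plane as $T^{-m}F^n$. Fix a lift $\tilde P$, and let $\gamma_0$, with positive first entry, generate its stabilizer. Define
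\[
 \Sigma=\{\gamma\in\bZ^2:\ W^u(\gamma\tilde P)\text{ has a transverse intersection with }W^s(\tilde P)\},
\]
and let $\cL$ be the group generated by $\Sigma$. Note that $\gamma_0\in\Sigma$.

Let $\Lambda\subset Z$ be a horseshoe that contains $P$ and $Q$. Take a Markov partition into small pieces $\Lambda_i$, with lifts $\tilde\Lambda_i$ and $\tilde P\in\tilde\Lambda_0$. Each allowed transition $i\to j$ carries an integer $m_{ij}$, such that $F$ maps the corresponding part of $\tilde\Lambda_i$ into $T^{m_{ij}}\tilde\Lambda_j$. The \emph{type} of a loop in the transition graph is the pair consisting of its length and the sum of these integers. The types of loops based at $0$ form a semigroup $\cS(\Lambda)$.

Inserting a loop into the itinerary of $P$ gives a transverse homoclinic orbit, so $\cS(\Lambda)\subset\Sigma$. Conversely, if $\gamma\in\Sigma$ is realized by an orbit in $\Lambda$, then $\gamma+j\gamma_0\in\cS(\Lambda)$ for some large $j$. The slope $m/n$ of $\gamma_0$ is less than $\omega$, while a loop that follows $Q$ for a long time has slope greater than $\omega$. In particular $\cL$ has finite index in $\bZ^2$.

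A proper sublattice would obstruct the construction below. We exclude this using zero flux. The statement is an annular analog of the ``full mesh'' of invariant manifolds found on the torus by Addas-Zanata \cite{AZ}.

\begin{lem}\label{lem:Lattice}
$\cL=\bZ^2$.
\end{lem}

\begin{proof}
Choose $m\ge1$ with $(0,-m)\in\cL$, and a chain $\beta_0=0,\beta_1,\dots,\beta_r=(0,-m)$ with $\beta_{i+1}-\beta_i\in\pm\Sigma$. For each $i$, the stable manifold of one of the points $\beta_i\tilde P$, $\beta_{i+1}\tilde P$ crosses the unstable manifold of the other transversally. Take compact arcs $s\subset W^s(\tilde P)$ and $u\subset W^u(\tilde P)$, with $\tilde P$ in their interiors, so long that these crossings are interior to the arcs $\beta_is$ and $\beta_iu$.

Let $\mathcal A$ be a small neighborhood of $P$ in $\Lambda\cap W^u_{loc}(P)$. For $a\in\mathcal A$ there is a stable arc $s_a$ through the lift of $a$ that is $C^1$-close to $s$ and depends continuously on $a$. By transversality,
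\[
 X_a=\bigcup_{i=0}^r\beta_i(s_a\cup u)
\]
is connected. It contains $u$ and $T^mu$, so its projection separates the ends of the cylinder $\bR^2/T^m$.

Suppose that $\gamma\notin\cL$. It acts on this cylinder preserving area and with zero flux, so the projections of $X_a$ and $\gamma X_a$ meet. Therefore $\xi(s_a\cup u)$ meets $s_a\cup u$ for some $\xi$ in a finite subset of $\gamma+\cL$ that does not depend on $a$. For these $\xi$ we have $\xi\tilde P\ne\tilde P$, so $\xi u\cap u=\emptyset$ and $\xi s\cap s=\emptyset$. After shrinking $\mathcal A$, also $\xi s_a\cap s_a=\emptyset$. Consequently there is a finite set $\Xi\subset\pm\gamma+\cL$ such that every $s_a$ meets $\xi u$ for some $\xi\in\Xi$.

The set $\mathcal A$ has positive Hausdorff dimension. By the dynamical Sard theorem (App.~\ref{app:Hyperbolic}), one of these intersections is transverse. Lengthening the arcs slightly, it persists when $a$ is varied. Points homoclinic to the orbit of $P$ are dense in $\mathcal A$, so we may suppose that $s_a\subset W^s(\beta\tilde P)$ for some $\beta$. Then $W^s(\beta\tilde P)$ crosses both $W^u(\tilde P)$ and $W^u(\xi\tilde P)$ transversally. Thus $-\beta$ and $\xi-\beta$ lie in $\Sigma$, and $\xi\in\cL$, a contradiction.
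\end{proof}

Now choose $\Lambda$ so that it also contains homoclinic orbits for finitely many elements of $\Sigma$ that generate $\bZ^2$. Then $\cS=\cS(\Lambda)$ generates $\bZ^2$. Let $\gamma_1\in\cS$ have slope greater than $\omega$. A subsemigroup of a finite group is a subgroup, so $\cS$ meets every coset of $\bZ\gamma_0+\bZ\gamma_1$. It follows that $\cS$ contains every integer vector $c_0\gamma_0+c_1\gamma_1$ whose real coefficients $c_0,c_1$ are large enough. In particular,
\begin{equation}\label{eq:convergents}
 (q,p)\in\cS\quad\text{for all but finitely many convergents } p/q \text{ of }\omega .
\end{equation}

\subsection{The Conjugacy}

The last step is the familiar coding of a Denjoy set inside a subshift \cite{HH,Boy}, carried out so as to respect both time and winding.

\begin{proof}[Proof of Prop.~\ref{prop:Cantorus}]
By \eqref{eq:convergents}, there are consecutive convergents $p/q<\omega<p'/q'$ and loops $w,w'$ at $0$ of types $(q,p)$ and $(q',p')$. Set
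\[
 J=[q'\omega-p',0),\qquad J'=[0,q\omega-p).
\]
The intervals $J+l\omega+m$ with $0\le l<q$, and $J'+l\omega+m$ with $0\le l<q'$, where $m\in\bZ$, form the usual dynamical partition of $\bR$. Moreover, $J+q\omega-p$ and $J'+q'\omega-p'$ lie in $J\cup J'$.

Let $i_l$ be the $l$th vertex of $w$, and let $M_l$ be the sum of the integers on its first $l$ edges. For $\theta\in J+l\omega+m$ define $\Pi(\theta)=T^{M_l+m}\tilde\Lambda_{i_l}$. Use $w'$ in the same way on the translates of $J'$. Because the loops have types $(q,p)$ and $(q',p')$, the pair $\Pi(\theta),\Pi(\theta+\omega)$ is always an allowed transition of lifted pieces, including at the end of a loop. Hence there is a unique point $k(\theta)$ with
\[
 F^t(k(\theta))\in\Pi(\theta+t\omega)\quad\text{for all } t\in\bZ .
\]
By uniqueness $k$ solves \eqref{eq:conjugacy}, and $k(\theta)-(\theta,0)$ is bounded.

Cut $\bR$ at the points $j\omega+m$ with $|j|\le N+q+q'$. On each of the resulting half-open intervals the itinerary is constant for $|t|\le N$. So $k$ oscillates there by $O(\kappa^N)$, for some $\kappa<1$. It follows that $k$ is right continuous, has left limits, is continuous off $\bZ+\omega\bZ$, and has jumps $\Delta_t=O(\kappa^{|t|})$. There are $O(N)$ intervals per unit length, so letting $N\to\infty$ gives \eqref{eq:jumps}.

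The left limits also solve \eqref{eq:conjugacy}, so if one $\Delta_t$ vanished they all would. Then $k$ would be a continuous, nonconstant map from $\bR$ into a totally disconnected set. Thus every $\Delta_t$ is nonzero.

Finally, suppose that one-sided limits of $k$ at $\theta$ and $\theta+c$ project to the same point of $M$. After adding an integer to $c$, they agree in the plane. By \eqref{eq:conjugacy} the same is true at $\theta+t\omega+m$ and $\theta+t\omega+m+c$. These points are dense, so $k(\zeta+c)=k(\zeta)$ outside a countable set of $\zeta$. Since $k(\zeta)-(\zeta,0)$ is bounded, $c=0$. Hence $k$ induces a continuous injection of the cut circle into $\Lambda$, and its image is a uniformly hyperbolic one-hole cantorus.
\end{proof}

The same horseshoe contains such a cantorus for every irrational near $\omega$, and all of them persist under $C^1$-small perturbations of $f$.

\section{Cantori of Generalized Standard Maps}\label{sec:Standard}

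\begin{proof}[Proof of Cor.~\ref{cor:Std}]
The fixed points of \eqref{eq:StdMap} show that the interval $I(M)$ contains every integer in the range of $\Omega$. In case (i) it is therefore $\bR$. In case (ii) it is a half-line with endpoint $\omega_*\ge\min\Omega$. The rotation number of a bounded orbit is that of an invariant measure on its closure, so it lies in $I(M)$. Now apply Theorem~\ref{thm:Main} with $Z=M$.

For (iii) we must exclude circloids. Let $G=\max g$. Since $g$ has mean zero, there is an interval $[x_1,x_2]$ of length less than one on which $g\ge G/2$, with $g(x_1)=G/2$ and $g(x_2)=G$. Call a path in $\bR^2$ \emph{flat} if along it $x$ varies by at least $2$ and $y$ by at most $\ell_0$.

A flat path has a subpath that lies over an integer translate of $[x_1,x_2]$ and joins its two ends. There $y'\ge y+\eps G/2$, and the values of $y'$ at the endpoints differ by at least $\eps G/2-\ell_0\ge\ell_0$. Pass to a subpath on which $y'$ ranges over an interval of length exactly $\ell_0$. On it $x'=x+\Omega(y')$ varies by at least $3-1=2$, so its image is flat.

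By induction and nested subpaths, every horizontal circle contains a point with $y_t\ge y_0+t\eps G/2$ for all $t\ge0$. Starting low enough, such an orbit would cross any invariant circloid.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:Loss}]
Let $\mu$ be a compactly supported invariant measure. Put $a=\int y^2d\mu$ and $b=\int\sin^2 (2\pi x)\,d\mu$, so that the rotation number is $a-\delta$. Integrating $(y'-y)^2\le2y^2+2y'^2$ gives $\eps^2b\le16\pi^2a$. Next, since $x'-x=y'^2-\delta$,
\[
 \sin^22\pi x+\sin^22\pi x'\ \ge\ 1-|\cos2\pi(x'-x)|\ \ge\ 1-|\cos2\pi\delta|-2\pi y'^2 .
\]
Thus $2b\ge1-|\cos2\pi\delta|-2\pi a$. Eliminating $b$ gives the bound.
\end{proof}

\section{Conclusion}

As long as an irrational $\omega$ remains interior to the rotation interval, the loss of the complete barriers with that rotation number forces a hyperbolic cantorus. Its conjugacy has the form suggested by the computations of \cite{FM}, with jumps along a single orbit. When $\omega$ lies outside the closure of the rotation interval, no bounded orbit has that rotation number.

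The result is weaker than Aubry-Mather theory in two respects. We do not show that the circloid in (a) is a circle. Nor do we show that the cantorus is ordered in $x$, or that it converges to the critical circle as the parameter returns to its critical value; it is localized only to a zone. The endpoint $\omega_*$ is not treated, and neither are the two conjectures of \cite{FM} on robustness.

\appendix

\section{Circloids}\label{app:Circloids}

Let $V\subset M$ be open, connected and bounded above, and suppose that it contains a neighborhood of the lower end. Let $U^+$ be the component of $M\setminus\overline V$ that contains the upper end, and $U^-$ the component of $M\setminus\overline{U^+}$ that contains the lower end. Then $C=M\setminus(U^+\cup U^-)$ is a circloid \cite[Lem.~3.2]{Jag}, which we say is \emph{generated} by $V$. By construction $V\subset U^-$ and $\partial C\subset\partial V$, and $C$ is invariant if $\overline V$ is. The two ends may be exchanged.

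An invariant circloid of a nonwandering homeomorphism has a single rotation number. Otherwise its boundary would contain periodic points with different rotation numbers \cite[Thm.~G]{KP}, which is excluded by \cite{KLN} and \cite[Cor.~2.7]{GKT}; this deduction is recorded in \cite[Prop.~2.1]{Pir}. The two prime end rotation numbers lie in the rotation interval of the circloid \cite{Mats}, so they equal this number.

These results apply to $f$ although $M$ has infinite area. By isotopy extension, $f$ agrees on any given compact annulus with a diffeomorphism that is the identity near the ends. Since the flux is zero, Moser's lemma allows this diffeomorphism to be chosen area preserving. It is then nonwandering, and it extends smoothly to the sphere. The same device allows the use, near a compact set, of the results in App.~\ref{app:Hyperbolic}.

\section{Transverse Foliations}\label{app:Foliations}

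Let $H$ be a lift of a homeomorphism $h$ of $M$ isotopic to the identity. By \cite{BCL,LC05} there is an isotopy $h_t$ from the identity to $h$, lifting to one that ends at $H$, with the following property. If $S$ is the set of points fixed by every $h_t$, then $M\setminus S$ carries an oriented topological foliation such that each path $t\mapsto h_t(z)$, $z\notin S$, is homotopic in $M\setminus S$, with fixed endpoints, to a \emph{transverse} path, one that crosses leaves from right to left.

We use the following standard consequences.
\begin{itemize}
\item In the universal cover of a component of $M\setminus S$, each leaf is a proper line that meets a transverse path at most once. The lift $\hh$ commutes with the deck transformations. The closed left side of a leaf is forward invariant under $\hh$, and the closed right side is backward invariant.
\item A closed leaf in $M$ is disjoint from its image, and leaves cross a simple transverse loop only from its left to its right.
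\item After a small perturbation, a transverse loop splits at its double points into simple transverse loops. Their winding numbers are $0$ or $\pm1$ and add up to that of the loop.
\item The initial point of a transverse path can be moved slightly within a flow box. A recurrent point with nonzero rotation number therefore gives a transverse loop whose winding number has the same sign.
\end{itemize}

\section{Hyperbolic Sets}\label{app:Hyperbolic}

We use Katok's closing lemma in the following form \cite{Kat}, \cite[Supplement]{KH}. Let $\mu$ be an ergodic measure of a $C^2$ surface diffeomorphism with exponents of both signs. Any open set of full measure contains a compact Pesin set of positive measure. Given $\eta>0$, let $Y$ be a subset of it with small enough diameter. Then every orbit segment of length $n\ge1$ that begins and ends in $Y$ is $\eta$-shadowed by a saddle fixed by $f^n$, and any two such saddles are homoclinically related.

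A \emph{horseshoe} is a transitive, locally maximal hyperbolic Cantor set. Finitely many homoclinically related saddles and transverse homoclinic orbits in an invariant open set lie in a horseshoe in that set. A horseshoe has Markov partitions into arbitrarily small, relatively open and closed pieces, which conjugate it to an irreducible subshift of finite type. Points whose itineraries agree for $|t|\le N$ are exponentially close in $N$ \cite{KH}. Its intersection with a local unstable manifold has positive Hausdorff dimension near each of its points.

The stable lamination of a horseshoe of a $C^r$ surface diffeomorphism, $r>1$, has $C^r$ leaves and Lipschitz holonomies. The dynamical Sard theorem of Buzzi, Crovisier and Sarig \cite[Thm.~4.2]{BCS} states that the leaves of such a lamination that have a nontransverse intersection with a given $C^r$ curve form a set of transverse dimension at most $1/r$. In the $C^\infty$ case this dimension is zero.

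\begin{thebibliography}{BCLR20}
\small

\bibitem[AL83]{AL} S.~Aubry and P.~Y. Le~Daeron. The discrete Frenkel-Kontorova model and its extensions. \emph{Physica D} 8, 1983.

\bibitem[AZ15]{AZ} S.~Addas-Zanata. Area-preserving diffeomorphisms of the torus whose rotation sets have non-empty interior. \emph{Ergodic Theory Dynam. Systems} 35, 2015.

\bibitem[AT21]{AT} S.~Addas-Zanata and F.~A. Tal. Mather's regions of instability for annulus diffeomorphisms. arXiv:2112.13102.

\bibitem[BCLR20]{BCL} F.~B\'eguin, S.~Crovisier and F.~Le~Roux. Fixed point sets of isotopies on surfaces. \emph{J. Eur. Math. Soc.} 22, 2020.

\bibitem[BCS22]{BCS} J.~Buzzi, S.~Crovisier and O.~Sarig. Measures of maximal entropy for surface diffeomorphisms. \emph{Ann. of Math.} 195, 2022.

\bibitem[Boy93]{Boy} P.~Boyland. Weak disks of Denjoy minimal sets. \emph{Ergodic Theory Dynam. Systems} 13, 1993.

\bibitem[CT19]{CT} J.~Conejeros and F.~A. Tal. Applications of forcing theory to homeomorphisms of the closed annulus. arXiv:1909.09881.

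\bibitem[dGM96]{dGM} D.~del-Castillo-Negrete, J.~M. Greene and P.~J. Morrison. Area preserving nontwist maps: periodic orbits and transition to chaos. \emph{Physica D} 91, 1996.

\bibitem[FM13]{FM} A.~M. Fox and J.~D. Meiss. Critical invariant circles in asymmetric and multiharmonic generalized standard maps. arXiv:1304.7537.

\bibitem[GKT14]{GKT} N.~Guelman, A.~Koropecki and F.~A. Tal. A characterization of annularity for area-preserving toral homeomorphisms. \emph{Math. Z.} 276, 2014.

\bibitem[Han82]{Han82} M.~Handel. A pathological area preserving $C^\infty$ diffeomorphism of the plane. \emph{Proc. Amer. Math. Soc.} 86, 1982.

\bibitem[Han90]{Han90} M.~Handel. The rotation set of a homeomorphism of the annulus is closed. \emph{Comm. Math. Phys.} 127, 1990.

\bibitem[HH86]{HH} K.~Hockett and P.~Holmes. Josephson's junction, annulus maps, Birkhoff attractors, horseshoes and rotation sets. \emph{Ergodic Theory Dynam. Systems} 6, 1986.

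\bibitem[J\"ag09]{Jag} T.~J\"ager. Linearization of conservative toral homeomorphisms. \emph{Invent. Math.} 176, 2009.

\bibitem[Kat80]{Kat} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} 51, 1980.

\bibitem[KH95]{KH} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}, with a supplement by A.~Katok and L.~Mendoza. Cambridge University Press, 1995.

\bibitem[KLN15]{KLN} A.~Koropecki, P.~Le~Calvez and M.~Nassiri. Prime ends rotation numbers and periodic points. \emph{Duke Math. J.} 164, 2015.

\bibitem[KP19]{KP} A.~Koropecki and A.~Passeggi. A Poincar\'e-Bendixson theorem for translation lines and applications to prime ends. \emph{Comment. Math. Helv.} 94, 2019.

\bibitem[LC04]{LC04} P.~Le~Calvez. Ensembles invariants non enlac\'es des diff\'eomorphismes conservatifs de l'anneau. \emph{Invent. Math.} 155, 2004.

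\bibitem[LC05]{LC05} P.~Le~Calvez. Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer. \emph{Publ. Math. IH\'ES} 102, 2005.

\bibitem[LT22]{LT} P.~Le~Calvez and F.~A. Tal. Topological horseshoes for surface homeomorphisms. \emph{Duke Math. J.} 171, 2022.

\bibitem[Mat82]{Mat82} J.~N. Mather. Existence of quasi-periodic orbits for twist homeomorphisms of the annulus. \emph{Topology} 21, 1982.

\bibitem[Mats12]{Mats} S.~Matsumoto. Prime end rotation numbers of invariant separating continua of annular homeomorphisms. \emph{Proc. Amer. Math. Soc.} 140, 2012.

\bibitem[Mei15]{Mei15} J.~D. Meiss. Thirty years of turnstiles and transport. \emph{Chaos} 25, 2015.

\bibitem[MM92]{MM} R.~S. MacKay and J.~D. Meiss. Cantori for symplectic maps near the anti-integrable limit. \emph{Nonlinearity} 5, 1992.

\bibitem[Pir26]{Pir} F.~Pir\'an. Chaotic seas and instability regions in the annulus. arXiv:2612.17809.

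\bibitem[PPS18]{PPS} A.~Passeggi, R.~Potrie and M.~Sambarino. Rotation intervals and entropy on attracting annular continua. \emph{Geom. Topol.} 22, 2018.

\bibitem[PT23]{PT} A.~Passeggi and F.~A. Tal. Conditions implying annular chaos. arXiv:2305.02963.

\end{thebibliography}

\end{document}
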